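# Arbitrarily sparse spectra from Hadamard triples: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Lai proved that the self-affine measure of a Hadamard triple $(R,B,L)$ with $\#B<|\det R|$ has a spectrum of Beurling dimension zero. We give a short proof that treats all triples alike. It uses neither the spectrality theorem of Dutkay, Haussermann and Lai nor the structure theory behind that theorem. It also produces spectra that grow faster than any prescribed rate.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $e_\xi(x)=e(\xi\cdot x)$. Let $R$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$. Let $B,L\subset\mathbb Z^d$ have $N$ elements each. Then $(R,B,L)$ is a *Hadamard triple* if the matrix
$$N^{-1/2}\big(e(l\cdot R^{-1}b)\big)_{b\in B,\,l\in L}$$
is unitary. Its self-affine measure is the unique probability measure $\mu$ with
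$$\int f\,d\mu=\frac1N\sum_{b\in B}\int f(R^{-1}(x+b))\,d\mu(x)$$
for all Borel $f\ge0$. The support $X$ of $\mu$ is compact, and $X=\bigcup_{b\in B}R^{-1}(X+b)$ [Hu].

A set $\Lambda$ is a *spectrum* of $\mu$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. Its *Beurling dimension* is the infimum of all $r>0$ such that $\sup_x\#(\Lambda\cap(x+[-h,h]^d))=O(h^r)$ as $h\to\infty$.

### Previous results

Jorgensen and Pedersen [JP] found the first singular continuous spectral measure. Łaba and Wang [ŁW] proved that $\mu$ always has a spectrum when $d=1$, and Dutkay, Haussermann and Lai [DHL] proved this for all $d$. Dai, He and Lai [DaHL] found spectra of Beurling dimension zero for a family of Cantor measures. The general result is the following.

**Theorem (An–Lai [AL, Theorem 1.3]).** *If $(R,B,L)$ is a Hadamard triple with $N<|\det R|$, then $\mu$ has a spectrum of Beurling dimension zero.*

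Recent refinements [LY, Lu] prescribe both the dimension and the density of a spectrum when $d=1$. For general $d$, the proof in [AL] is the only one I know. It has two cases, according to whether the periodic zero set
$$\mathcal Z=\{\xi:\widehat\mu(\xi+k)=0\text{ for all }k\in\mathbb Z^d\}$$
is empty.

If $\mathcal Z=\emptyset$, An and Lai construct a lacunary spectrum, using a completeness criterion from [DHL]. If $\mathcal Z\neq\emptyset$, they also import:

- the reduction of $(R,B)$ to quasi-product form [DHL, §§6–7], which rests on a theorem of Cerveau, Conze and Raugi [CCR];
- a common lattice spectrum for almost all fibre measures [DHL, Proposition 8.4];
- a fibre integration formula from [DJ1].

They then induct on the dimension, place a separately shifted lacunary spectrum over each lattice point, and count over dyadic shells. This gives $O(\log^3h)$ points in each cube of side $2h$.

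### What is new

We prove a stronger statement without any of these ingredients.

**Theorem 1.** *Let $(R,B,L)$ be a Hadamard triple with $N<|\det R|$. For every function $\psi:[0,\infty)\to[0,\infty)$, the measure $\mu$ has a spectrum $\Lambda=\{\lambda_0=0,\lambda_1,\lambda_2,\dots\}$ with*
$$|\lambda_{n+1}|\ge\psi(|\lambda_n|)\quad\text{for all }n.$$
*For $\psi(r)=2r+1$, every cube of side $2h\ge2$ contains at most $2+\log_2(2h\sqrt d)$ points of $\Lambda$. In particular, this spectrum has Beurling dimension zero.*

(If $N=1$, the list stops at $\lambda_0$.) In [AL], lacunary spectra are obtained only when $\mathcal Z=\emptyset$.

The case distinction disappears because of the next theorem. Let $H$ be the closed span of $\{e_k:k\in\mathbb Z^d\}$ in $L^2(\mu)$.

**Theorem 2.** *For every Hadamard triple there is a finite set $A\subset\mathbb R^d$ containing $0$ such that $L^2(\mu)$ is the orthogonal sum $\bigoplus_{a\in A}e_aH$.*

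Section 3 proves Theorem 2 directly, by splitting off one copy of $H$ at a time. Section 4 chooses a sparse basis in these finitely many copies. Besides basic measure theory and Hilbert space theory, we use only Hilbert's basis theorem and the description of the closed subgroups of a torus.

### Borrowed ideas

The operators $T_l$ below are the adjoints of the Cuntz isometries studied in [DJ2]. Testing a projection on exponentials goes back to [JP]; see also [DPS]. Invariant sets, and the principle that invariant zero sets are built from cosets, come from [CCR] and Lagarias–Wang [LW]. Lemma 5 is the instance we need, and we give it a short proof using the distinctness of the digits modulo $R$. Building a spectrum from nested finite spectra follows [St, DHL], and the shift $k\mapsto k+S^rt$ in Lemma 6 is from [AL]. Everything we use from these sources is proved below.

## 2. Basic identities

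Put $S=R^t$, so that $\|S^{-n}\|\to0$. Translating $L$ preserves unitarity, so assume $0\in L$. Norms and inner products of functions are those of $L^2(\mu)$. "Periodic" means $\mathbb Z^d$-periodic, and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

Define
$$Tf(x)=\frac1N\sum_{b\in B}f(R^{-1}(x+b)),\qquad T_lf=T(e_{-l}f)\quad(l\in L).$$
Then $\int Tf\,d\mu=\int f\,d\mu$. Unitarity gives $\sum_l|T_lf|^2=T(|f|^2)$ pointwise, so
$$\sum_{l\in L}\|T_lf\|^2=\|f\|^2. \tag{1}$$
In particular, $T=T_0$ and all the $T_l$ are bounded operators on $L^2(\mu)$.

The rows of a unitary matrix are distinct, so the elements of $B$ are distinct modulo $R\mathbb Z^d$. Hence $B_n=B+RB+\dots+R^{n-1}B$ has $N^n$ elements, distinct modulo $R^n\mathbb Z^d$. Put
$$m(\xi)=\frac1N\sum_{b\in B}e(b\cdot\xi),\qquad m_n(\xi)=\prod_{j=0}^{n-1}m(S^j\xi)=\frac1{N^n}\sum_{b\in B_n}e(b\cdot\xi),$$
$$\varphi_n(\xi)=m_n(S^{-n}\xi),\qquad \varphi(\xi)=\int e_\xi\,d\mu .$$
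Thus $\langle e_\xi,e_\eta\rangle=\varphi(\xi-\eta)$, and $\varphi_n$ is $S^n\mathbb Z^d$-periodic. Direct computation, followed by integration, gives
$$T^ne_\xi=\varphi_n(\xi)\,e_{S^{-n}\xi},\qquad \varphi(\xi)=\varphi_n(\xi)\,\varphi(S^{-n}\xi). \tag{2}$$
Since $\varphi(S^{-n}\xi)\to1$, we have $\varphi_n\to\varphi$ pointwise.

Call $F\subset\mathbb R^d$ an *$n$-set* if $\#F=N^n$ and $\varphi_n(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in F$. This says that $F$ is a spectrum of the uniform measure on $R^{-n}B_n$. Parseval's identity for that measure gives
$$\sum_{\lambda\in F}|\varphi_n(\xi-\lambda)|^2=1\qquad(\xi\in\mathbb R^d). \tag{3}$$
Singletons are $0$-sets, and $L$ is a $1$-set. We use two operations.

**(a)** Moving a point of an $n$-set by an element of $S^n\mathbb Z^d$ gives an $n$-set, by the periodicity of $\varphi_n$.

**(b)** If $F$ is an $n$-set, then $F+S^nL$ is an $(n+1)$-set containing $F$. Indeed,
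$$\varphi_{n+1}\big(\lambda-\lambda'+S^n(l-l')\big)=\varphi_n(\lambda-\lambda')\;m\big(S^{-n-1}(\lambda-\lambda')+S^{-1}(l-l')\big)$$
vanishes unless $\lambda=\lambda'$ and $l=l'$.

By (b), $L_n=L+SL+\dots+S^{n-1}L$ is an $n$-set. So $(R^n,B_n,L_n)$ is a Hadamard triple, which we call the *$n$-th iterate*. It has the same $\mu$ and $H$, with $S^n,T^n,m_n$ in place of $S,T,m$. Anything proved for all Hadamard triples therefore applies to the iterates.

## 3. Proof of Theorem 2

Trigonometric polynomials are dense in $L^2$ of any finite Borel measure on $\mathbb T^d$. So $H$ consists of the periodic functions in $L^2(\mu)$. The orthogonal projection $P_H$ is conditional expectation with respect to the periodic Borel sets, and in particular it preserves nonnegativity.

Call a closed subspace $M\subset L^2(\mu)$ a *module* if multiplication by every bounded periodic Borel function maps $M$ into itself. Then $M^\perp$ is also a module, and the orthogonal projection $P_M$ commutes with these multiplications. Put
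$$g_M(\xi)=\|P_Me_\xi\|^2 .$$

For $j\in\mathbb Z^d$, let $\chi_j$ be the indicator of $j+[0,1)^d$. Only finitely many $\chi_j$ are nonzero in $L^2(\mu)$. The function $e_\xi$ equals $\sum_je(\xi\cdot j)\chi_j$ times a periodic function of modulus one. Hence
$$g_M(\xi)=\sum_{k\in\mathbb Z^d}c_M(k)\,e(\xi\cdot k),\qquad c_M(k)=\sum_{i-j=k}\langle P_M\chi_i,P_M\chi_j\rangle . \tag{4}$$
So $g_M$ is a trigonometric polynomial.

**Lemma 3.** *If $M$ is a module and $TM^\perp\subset M^\perp$, then $TM\subset M$. Moreover, $TH\subset H$.*

*Proof.* Write $P=P_M$. Each $T_l$ preserves $M^\perp$, so $PT_lP=PT_l$. Applying (1) to $Pf$ gives
$$\sum_l\|(I-P)T_lPf\|^2=\|Pf\|^2-\sum_l\|PT_lf\|^2 .$$
Take $f=e_{S\xi}$. By (2), $T_lf=m(\xi-S^{-1}l)\,e_{\xi-S^{-1}l}$, so
$$D_M(\xi):=\sum_l\|(I-P)T_lPe_{S\xi}\|^2=g_M(S\xi)-\sum_l(|m|^2g_M)(\xi-S^{-1}l).$$
Thus $D_M$ is a nonnegative trigonometric polynomial, with mean
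$$\int_{\mathbb T^d}D_M=c_M(0)-N\int_{\mathbb T^d}|m|^2g_M=-\frac1N\sum_{b\ne b'}c_M(b-b'). \tag{5}$$

First take $M=H$. It satisfies the hypothesis, because for $k\in\mathbb Z^d$,
$$\langle Tf,e_k\rangle=\int T(e_{-Sk}f)\,d\mu=\langle f,e_{Sk}\rangle .$$
The left side of (5) is nonnegative, and so is every $\langle P_H\chi_i,P_H\chi_j\rangle$. These inner products must therefore vanish whenever $i-j=b-b'$ for distinct $b,b'\in B$. For such $i,j$, the periodic sets $E_i=\{P_H\chi_i>0\}$ and $E_j=\{P_H\chi_j>0\}$ satisfy $\mu(E_i\cap E_j)=0$. Also, $\chi_j$ vanishes almost everywhere outside $E_j$, since
$$\int_{E_j^c}\chi_j\,d\mu=\int_{E_j^c}P_H\chi_j\,d\mu=0 .$$

Now take any $M$ satisfying the hypothesis. Since $P$ commutes with multiplication by $1_{E_j}$, the function $P\chi_j$ also vanishes outside $E_j$. By (4), $c_M(b-b')=0$ for $b\ne b'$. Then (5) forces $D_M\equiv0$. The exponentials span a dense subspace of $L^2(\mu)$, so $(I-P)TP=0$. That is, $TM\subset M$. This applies in particular to $M=H$. ∎

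**Lemma 4.** *Every nonzero module $M$ with $TM\subset M$ contains an exponential $e_\xi$.*

*Proof.* Let $\theta=\max g_M\le1$. We must show that $\theta=1$. Fix $0\ne f\in M$. Since $T_lf\in M$,
$$\Big|\frac1N\sum_{b\in B}e(-l\cdot R^{-1}b)\int f(R^{-1}(x+b))\,d\mu(x)\Big|^2=|\langle T_lf,e_{-S^{-1}l}\rangle|^2\le\theta\|T_lf\|^2 .$$
Sum over $l$, using unitarity on the left and (1) on the right. For the $n$-th iterate, the result is
$$\rho_n(f)^2:=\frac1{N^n}\sum_{b\in B_n}\Big|\int f(R^{-n}(x+b))\,d\mu(x)\Big|^2\le\theta\|f\|^2 .$$

For any $h\in L^2(\mu)$, the difference $\|h\|^2-\rho_n(h)^2$ is the average over $b\in B_n$ of the $\mu$-variance of $x\mapsto h(R^{-n}(x+b))$. So the seminorms $\rho_n$ are bounded by $\|\cdot\|$. If $h$ is continuous on $X$, these variances tend to zero uniformly, and $\rho_n(h)\to\|h\|$. By density, the same limit holds for all $h$. Taking $h=f$ gives $\theta=1$. ∎

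Call $Y\subset\mathbb T^d$ *invariant* if
$$S\xi\in Y\ \text{ and }\ m(\xi)\ne0\quad\Longrightarrow\quad\xi\in Y .$$
An invariant set is also invariant for every iterate.

Call $Y$ *algebraic* if it is the zero set of a trigonometric polynomial. By Hilbert's basis theorem, these are the closed sets of a Noetherian topology. Thus decreasing sequences of algebraic sets stabilize, and each algebraic set is the union of its finitely many *components*, the maximal irreducible algebraic subsets. An irreducible set covered by finitely many algebraic sets lies in one of them.

Translates and $S$-preimages of algebraic sets are clearly algebraic. So are $S$-images. Indeed, write $\ker S$ for the finite kernel of $S$ on $\mathbb T^d$. The product $\prod_{u\in\ker S}g(\xi+u)$ is invariant under $\ker S$, so it equals $\tilde g(S\xi)$ for a trigonometric polynomial $\tilde g$, and $S\{g=0\}=\{\tilde g=0\}$. Being continuous in this topology, translations and $S$ also preserve irreducibility.

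**Lemma 5.** *Every nonempty invariant algebraic set $Y$ contains a coset $a+V$ of a subtorus $V$ (possibly $\{0\}$) such that $V$ and $a+V$ are both invariant for some iterate.*

*Proof.* **Step 1: a fixed component.** By (3) with $F=L$, every point of $\mathbb T^d$ has an $S$-preimage at which $m\ne0$. So every point of $Y$ has a preimage in $Y$. The decreasing algebraic sets
$$Y_n=\{\xi:\ \xi,S\xi,\dots,S^n\xi\in Y\}$$
therefore satisfy $S^nY_n=Y$. Choose $n$ with $Y_n=Y_{n+1}$. Then $SY=S^{n+1}Y_n=Y$.

The images of the components are irreducible algebraic subsets covering $Y$, so each component is one of these images. Thus $S$ permutes the components. Passing to an iterate, assume that $S$ maps each component onto itself. Fix a component $C$, and let $G$ be the closed group $\{u:C+u=C\}$.

**Step 2: a vanishing property.** We claim that every $\xi\in C$ satisfies
$$m_n(\xi+u)=0\quad\text{for all }n\ge1\text{ and }u\in(\ker S^n)\setminus G. \tag{6}$$
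For $u\in\ker S^n$, invariance gives $C+u\subset Y\cup\{m_n=0\}$. If $m_n$ does not vanish identically on $C+u$, then $C+u$ lies in a component $C'$. Applying $S^n$ gives $C\subset C'$, so $C'=C$. Since $u$ has finite order, $C+u\subset C$ implies $u\in G$. This proves the claim.

Next, if $\xi$ and $\eta$ satisfy (6), so does $\xi-\eta$. The elements of $B_n$ are distinct modulo $R^n\mathbb Z^d$, so they define distinct characters of $\ker S^n$. Orthogonality of characters gives
$$\sum_{v\in\ker S^n}m_n(\xi+u+v)\,\overline{m_n(\eta+v)}=\frac{\#\ker S^n}{N^n}\;m_n(\xi-\eta+u).$$
If $u\in(\ker S^n)\setminus G$, then $v$ and $u+v$ cannot both lie in $G$, so every term on the left is zero. By continuity, (6) therefore holds on the whole closed group $K$ generated by $C$.

**Step 3: $C$ is a coset.** If $u\in K\cap\ker S^n$, then $u\in G$. Otherwise (6) with $\xi=-u$ would give $m_n(0)=0$.

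Let $V$ be the identity component of $K$. It has finite index in $K$, and it is the image of a subspace $W\subset\mathbb R^d$ spanned by $W\cap\mathbb Z^d$. Since $SK\subset K$, we have $SW=W$. Since $\|S^{-n}\|\to0$, the union of the lattices $S^{-n}(W\cap\mathbb Z^d)$ is dense in $W$. Their images lie in $K\cap\ker S^n\subset G$, so $V\subset G$.

Thus $C$ is a finite union of cosets of $V$. These cosets are algebraic, so irreducibility gives $C=a+V$, and hence $G=V$.

Finally, let $Z$ be either $V$ or $a+V$, so that $SZ=Z\subset K$. If $S\xi\in Z$, then $\xi=\eta+u$ with $\eta\in Z$ and $u\in\ker S$. If also $m(\xi)\ne0$, then (6) gives $u\in V$, so $\xi\in Z$. Hence $Z$ is invariant. ∎

**Proof of Theorem 2.** Call a module $M$ *stable* if $T^pM\subset M$ for some $p\ge1$. Finite intersections of stable modules are stable. By Lemma 3 for the iterates, orthogonal complements of stable modules are stable, and so is $H$. We show that every stable module is a finite orthogonal sum of spaces $e_aH$.

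Put $\tau(M)=\int_{\mathbb T^d}g_M\ge0$. This quantity is additive on orthogonal sums. It is unchanged when $M$ is multiplied by $e_a$, because $g_{e_aM}(\xi)=g_M(\xi-a)$. Also $\tau(H)>0$, because $g_H(0)=1$. We induct on $\lfloor\tau(M)/\tau(H)\rfloor$. The zero module is the empty sum.

Let $M\ne0$ with $T^pM\subset M$. The set
$$Y=\{\xi\in\mathbb T^d:e_\xi\in M\}=\{g_M=1\}$$
is algebraic. It is nonempty by Lemma 4 for the $p$-th iterate. It is invariant for that iterate, because (2) gives
$$T^ne_{S^n\xi}=m_n(\xi)\,e_\xi\qquad(n\ge1). \tag{7}$$

Take $a+V\subset Y$ from Lemma 5. Let $H_V$ be the closed span of the $e_\xi$ with $\xi\bmod\mathbb Z^d$ in $V$. It is the closed span of the corresponding spaces $e_\xi H$, so it is a module. We have $H\subset H_V$ and $e_aH_V\subset M$. Since $V$ and $a+V$ are invariant for an iterate, (7) shows that $H_V$ and $e_aH_V$ are both stable. Hence
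$$M=e_aH\ \oplus\ e_aM_1\ \oplus\ M_2,$$
where $M_1=H_V\cap H^\perp$ and $M_2=M\cap(e_aH_V)^\perp$ are stable. Since $\tau(M_1)+\tau(M_2)=\tau(M)-\tau(H)$, the induction hypothesis applies to both. This completes the induction.

Now take $M=L^2(\mu)$. Multiplying its decomposition by one $e_{-a}$ arranges that $0\in A$. ∎

## 4. Proof of Theorem 1

From now on, assume $N<|\det R|$.

**Lemma 6.** *There is $\varepsilon>0$ such that, for all $n\ge1$ and $j\in\mathbb Z^d$, infinitely many $k\in j+S^n\mathbb Z^d$ satisfy $|\varphi(k)|\ge\varepsilon|\varphi_n(j)|$.*

*Proof.* We have $\mathrm{Leb}(X)\le N|\det R|^{-1}\mathrm{Leb}(X)$, so $X$ is Lebesgue null. The image of $\mu$ in $\mathbb T^d$ is therefore not Haar measure. Hence $\varphi(t)\ne0$ for some $t\in\mathbb Z^d\setminus\{0\}$.

The function $\xi\mapsto\sup_{k\in\mathbb Z^d}|\varphi(\xi+k)|$ is lower semicontinuous on $\mathbb T^d$. It is positive on the compact set $\{\xi:e_\xi\in H\}$, since a nonzero element of $H$ is not orthogonal to every $e_k$. So it exceeds some $\delta>0$ on that set. Put $\varepsilon=\delta|\varphi(t)|$.

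We may assume $\varphi_n(j)\ne0$. Since $TH\subset H$, (2) gives $e_{S^{-n}j}\in H$. So some $k\in j+S^n\mathbb Z^d$ has $|\varphi(S^{-n}k)|>\delta$. By (2), $|\varphi(k)|>\delta|\varphi_n(j)|$. As $r\to\infty$,
$$\varphi(k+S^rt)=\varphi_r(k)\,\varphi(S^{-r}k+t)\longrightarrow\varphi(k)\varphi(t).$$
Thus $k+S^rt$ has the required property for all large $r$, and $|k+S^rt|\to\infty$. ∎

**Construction.** Take $A$ from Theorem 2. List the points of $A+\mathbb Z^d$ as $\xi_1,\xi_2,\dots$, with each point occurring infinitely often. Start with $\lambda_0=0$. At stage $i$ we add a finite set $F_i\subset\xi_i+\mathbb Z^d$ of new frequencies. After every stage, the frequencies chosen in any one coset of $\mathbb Z^d$, if there are any, will form an $n$-set for some $n$.

At stage $i$, let $F$ be the set of frequencies already chosen in $\xi_i+\mathbb Z^d$. By (b), for every large $n$ we can extend $F$ to an $n$-set $F\sqcup F_i$ in this coset. (If $F$ is empty, apply (b) starting from $\{\xi_i\}$.) Since $\varphi_n\to\varphi$, we can take $n$ so large that
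$$\sum_{\lambda\in F}|\varphi_n(\xi_i-\lambda)|^2\le\sum_{\lambda\in F}|\varphi(\xi_i-\lambda)|^2+\frac1i. \tag{8}$$
Using (a) and Lemma 6, move the points of $F_i$ one at a time, by elements of $S^n\mathbb Z^d$, so that
$$|\varphi(\xi_i-\lambda)|\ge\varepsilon\,|\varphi_n(\xi_i-\lambda)|\qquad(\lambda\in F_i). \tag{9}$$
Each point has an unbounded set of admissible positions. So we can give it modulus at least $\psi(|\lambda'|)$, where $\lambda'$ is the frequency chosen just before it.

Let $\Lambda=\{\lambda_0,\lambda_1,\dots\}$ consist of all the chosen frequencies, in the order of choice. It has the required growth.

**Orthogonality.** Two frequencies in the same coset of $\mathbb Z^d$ lie in a common $n$-set, so their exponentials are orthogonal by (2). For frequencies in different cosets, orthogonality follows from Theorem 2.

**Completeness.** Fix $\xi\in A+\mathbb Z^d$, and put $Q=\sum_{\lambda\in\Lambda}|\varphi(\xi-\lambda)|^2$. Bessel's inequality gives $Q\le1$. At each stage $i$ with $\xi_i=\xi$, apply (3) to $F\sqcup F_i$ and then use (8) and (9):
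$$1\le Q+\frac1i+\varepsilon^{-2}\sum_{\lambda\in F_i}|\varphi(\xi-\lambda)|^2 .$$
The sets $F_i$ are disjoint and the series for $Q$ converges, so the last sum tends to $0$ as $i\to\infty$. Hence $Q=1$, which means that $e_\xi$ lies in the closed span of $\{e_\lambda:\lambda\in\Lambda\}$. By Theorem 2, these $e_\xi$ span a dense subspace of $L^2(\mu)$. So $\Lambda$ is a spectrum.

**Counting.** Take $\psi(r)=2r+1$. Then $|\lambda_n|\ge2^n-1$, and for $n'<n$,
$$|\lambda_n-\lambda_{n'}|\ge|\lambda_n|-|\lambda_{n-1}|\ge|\lambda_{n-1}|+1\ge2^{n-1}.$$
Suppose a cube of side $2h\ge2$ contains at least two points of $\Lambda$, and let $n$ be the largest index among them. Then $2^{n-1}\le2h\sqrt d$. So the cube contains at most $n+1\le2+\log_2(2h\sqrt d)$ points. This bound is $O(h^r)$ for every $r>0$, so $\Lambda$ has Beurling dimension zero. ∎

**Remark.** The argument also reproves the spectrality theorem of [DHL]. Only the case $N=|\det R|$ remains, and there $L$ is a complete residue system modulo $S\mathbb Z^d$. Every nonzero $k\in\mathbb Z^d$ equals $S^nk'$ for some $n\ge0$ and $k'\in\mathbb Z^d\setminus S\mathbb Z^d$. Then $m(S^{-1}k')=0$, so $\varphi(k)=0$. Thus the $e_k$ form an orthonormal basis of $H$, and $A+\mathbb Z^d$ is a spectrum by Theorem 2.
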